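\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathit{CC}}
\newcommand{\CCC}{\mathit{CCC}}
\newcommand{\KK}{\mathit{KK}}
\newcommand{\KKK}{\mathit{KKK}}
\newcommand{\logg}{\log^{(2)}}
\newcommand{\loggg}{\log^{(3)}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Computing plain and prefix Kolmogorov complexity\\ from each other}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solovay expressed plain complexity $C(x)$ by two values of prefix complexity with error $O(\KKK(x))$, and prefix complexity $K(x)$ by two values of plain complexity with error $O(\CCC(x))$. We determine which precision an algorithm can reach with a bounded number of such values.

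In the first direction the error can be removed. For some partial computable $F$,
\[
 C(x) = F\big(x,\; K(x),\; K(x,K(x)\mid K(x)-\KK(x))\big) + O(1)\,.
\]
Two values of $K$ are enough to evaluate this expression, and no single value is enough to find $C(x)+O(1)$. The maximum of $K(C(x)|x,K(x))$ over strings of length at most $n$ is $\log\log\log n+O(1)$, which answers two questions of Bauwens.

In the second direction the error cannot be removed. A computable nondecreasing error bound is achievable with boundedly many values of $C$ if and only if, up to a constant, it is at least some level of the inverse Ackermann hierarchy. An inverse Ackermann number of values gives $K(x)$ exactly.
\end{abstract}

\section{Introduction}

The plain complexity $C(x|z)$ is the length of a shortest program that prints $x$ on input $z$. The prefix complexity $K(x|z)$ is defined in the same way with self-delimiting programs; see~\cite{Downey,LiVitanyi}. An empty condition is omitted, and numbers and tuples are identified with strings. We write $\KK(x)$ for $K(K(x))$, $\logg n$ for $\log\log n$, and so on. Robert Solovay~\cite{Solovay} proved that
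\begin{eqnarray}
 C(x) &=& K(x) - \KK(x) + O(\KKK(x))\,, \label{eq:SolC}\\
 K(x) &=& C(x) + \CC(x) + O(\CCC(x))\,. \label{eq:SolK}
\end{eqnarray}
Shorter proofs were given by Joseph Miller~\cite{Miller} and by Bruno Bauwens~\cite[Theorem~1]{Bauwens}. In the worst case both error terms have order $\logg|x|$.

Solovay also showed that the obvious continuation of~\eqref{eq:SolK} fails: two strings of length $n$ with maximal plain complexity can have prefix complexities that differ by about $\logg n$. Bauwens and Shen~\cite{BauwensShen} made this bound tight. On the other hand, Levin's formula $C(x)=\min\{i: K(x|i)\le i\}+O(1)$ has constant error, but it involves an unbounded number of values of~$K$.

Thus it is natural to ask how precisely one complexity can be obtained from boundedly many values of the other. An algorithm \emph{with queries to $K$} receives $x$, and may adaptively choose pairs $(y,z)$ for which it is told $K(y|z)$. It must halt when the answers are correct, and its running time is not restricted. Queries to $C$ are defined similarly. Each of Solovay's formulas is an algorithm with two queries. We answer the question in both directions, and the two answers are different.

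\bigskip
For plain complexity, two queries give error $O(1)$ instead of $O(\KKK(x))$ (Theorem~\ref{th:two}). The first query is $K(x)$, as in~\eqref{eq:SolC}. The second has a condition, and it must have one: with a single query, or with any bounded number of unconditional queries, the error is infinitely often $\Omega(\logg C(x))$ (Corollary~\ref{cor:one}).

This lower bound comes from two questions in~\cite[Remark~5]{Bauwens}. Is $K(C(x)|x,K(x))$ bounded? Is
\begin{equation}\label{eq:question}
 K(x)\le K(C(x))+K(x|C(x),K(C(x)))+O(1)
\end{equation}
an equality? Both answers are negative, and for strings of length at most $n$ the largest gap is $\loggg n+O(1)$ (Theorem~\ref{th:one}).

\bigskip
For prefix complexity the answer involves the Ackermann hierarchy. Let
\[
 A_1(i)=2^i,\qquad A_{s+1}(0)=1,\qquad A_{s+1}(i+1)=A_s(A_{s+1}(i))\,.
\]
For $n\ge1$ let $\alpha_s(n)=\max\{i:A_s(i)\le n\}$ and $\alpha(n)=\min\{s:\alpha_s(n)\le s\}$. Up to additive constants, $\alpha_1$ is $\log$ and $\alpha_2$ is $\log^*$. Theorems~\ref{th:upper} and~\ref{th:lower} together give the following characterization.
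\begin{quote}\em
Let $E$ be computable and nondecreasing. Some algorithm with a bounded number of queries to $C$ computes $K(x)$ within error $E(|x|)+O(1)$ if and only if there is an $s$ such that $E(n)\ge\alpha_s(n)-O(1)$.
\end{quote}
Hence the error $\logg|x|$ of~\eqref{eq:SolK} can be lowered to $\log^*|x|$ and far beyond, but not to a constant. With $O(\alpha(|x|))$ queries we obtain $K(x)$ exactly.

Unlike Solovay's formulas, our algorithms are not closed expressions: they use the answers to search for programs. The lower bounds hold for all algorithms, and so they apply to closed expressions as well.

\bigskip
Section~\ref{sec:pre} collects standard tools. Sections~\ref{sec:two} and~\ref{sec:one} contain the upper and lower bounds for computing $C$, and sections~\ref{sec:upper} and~\ref{sec:lower} those for computing $K$. Two combinatorial lemmas for section~\ref{sec:lower} are proved in the appendix.

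\section{Prerequisites}\label{sec:pre}

We use the following classical results~\cite{Downey,Gacs,LiVitanyi}.
\begin{itemize}
\item Symmetry of information: $K(x,y|z)=K(x|z)+K(y|x,K(x|z),z)+O(1)$. Also, $K(x,K(x))=K(x)+O(1)$.
\item The coding theorem: if $P(x|z)\ge0$ is lower semicomputable and $\sum_xP(x|z)\le O(1)$, then $K(x|z)\le-\log P(x|z)+O(1)$.
\item Levin's criterion: for $r$ of length $j$, we have $C(r|z)=j+O(1)$ iff $K(r|j,z)=j+O(1)$.
\item G\'acs' theorem, in the tight form of~\cite[Theorem~2]{BauwensShen}: for all $n$ there is an $i\le2^{2^n}$ with $K(K(i)|i)\ge n-O(1)$.
\end{itemize}
We often use that $\delta\le O(\log(|\delta|+2))$ implies $\delta\le O(1)$.

For an integer valued upper semicomputable $f$, we write $f_t$ for a computable nonincreasing approximation, and $f_\infty=f$. In particular, $C_t$ and $K_t$ are defined by the programs that halt within $t$ steps; they may be infinite. The next three lemmas are folklore arguments.

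\begin{lemma}\label{lem:late}
Let $X$ be $C$ or $K$. If $K(y|x,z,t)\le O(1)$ for all $t\ge T$, then
\[
 X(x|z)=\min\{X_T(x|z),\,X(x,y|z)\}+O(1)\,.
\]
\end{lemma}

\begin{proof}
Both terms are at least $X(x|z)-O(1)$. If a shortest program for $x$ halts within $T$ steps, the first term equals $X(x|z)$. Otherwise, its running time and $O(1)$ further bits give $y$.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $f$ be upper semicomputable. Given $z$ and an interval of length $\Delta$ that contains $f(z)$, we can find $f(z)$ with $O(\log(\Delta+2))$ queries to $C$.
\end{lemma}

\begin{proof}
By binary search, it suffices to decide with $O(1)$ queries whether a program $\pi$ halts. If $\pi$ halts after $t$ steps, the first $\ell$-bit string $y$ with $C_t(y|\pi)\ge\ell$ satisfies $C(y|\pi)\le O(\log\ell)$. Fix a constant $\ell$ for which this bound is below $\ell$. Query $C(y|\pi)$ for all $\ell$-bit $y$, and find a $T$ for which $C_T$ agrees with all answers. If $\pi$ halts, then $t<T$.
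\end{proof}

\begin{lemma}\label{lem:random}
Given $x$, $z$ and $\lambda\le C(x|z)$, with one query to $C$ we can find a $\lambda$-bit string all of whose prefixes $R$ satisfy $K(R|z)\ge|R|-O(1)$.
\end{lemma}

\begin{proof}
Query $n=C(x|z)$, search for an $n$-bit program $q$ that maps $z$ to $x$, and keep its first $\lambda$ bits. We have $C(q|z)\ge n-O(1)$. Hence, omitting $O(1)$ terms, $n\le K(q|n,z)\le K(R|z)+n-|R|$ for each prefix $R$ of $q$.
\end{proof}

\section{Computing plain complexity with two queries}\label{sec:two}

\begin{theorem}\label{th:two}
There is a partial computable function $F$ such that for all $x$
\[
 C(x) = F\big(x,\; K(x),\; K(x,K(x)\mid K(x)-\KK(x))\big) + O(1)\,.
\]
Moreover, $C(x)$ can be computed within error $O(1)$ with two queries to $K$.
\end{theorem}

The main observation concerns the \emph{last} element of an enumeration. Consecutive elements have almost the same complexity, so we may predict the complexity of an element from what has been observed for its predecessor. Such predictions are rarely much too large. If the last one is, then the last element belongs to a small enumerable set, and this can be excluded by one query. Part~(b) of the next lemma is needed here, and part~(a) in section~\ref{sec:upper}.

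\begin{lemma}\label{lem:last}
Fix an algorithm that for each $z$ enumerates a set without repetitions. Consider a $z$ for which this enumeration has a last element $u$.
\begin{itemize}
\item[(a)] From $z$, $u$ and $p=C(u|z)$ we can compute $K(u|z)$ within error $O(1)$.
\item[(b)] Suppose $C(z)\ge|z|-O(1)$. From $z$, $u$ and any $p$ with $K(u|z)\le p\le K(u|z)+O(1)$ we can compute $C(z,u)$ within error $O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X=C$ for (a) and $X=K$ for (b). For arbitrary $z$ and $p$ we build a list. At time $t$, let $v$ be the most recently enumerated element. Append $v$ if $X_t(v|z)\le p$ and $v$ is not yet listed. Let $N=N(z,p)$ be the final length of the list, let $t_1<\dots<t_N$ be the times of appending, and let $t_{N+1}=\infty$. Note that
\begin{equation}\label{eq:N}
 N(z,p)\le\#\{v:X(v|z)\le p\}\,.
\end{equation}
For the $z$ and $p$ in the statement, $u$ is the last entry. Thus our input determines $N$ and $t_N$.

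\medskip\noindent\textbf{The prediction.}
Define an upper semicomputable function of $(z,p,i)$ by
\[
 g(i)=K(p,i|z)\ \text{ for (a)},\qquad g(i)=\max\{0,\,C(z,p,i)-|z|\}\ \text{ for (b)}.
\]
For some constant $c$ we always have $g(1)\le c(p+1)$ and $g(i+1)\le g(i)+c$. For $i\le N$ let
\[
 \beta_1=c(p+1),\qquad \beta_{i+1}=\min\{\beta_i,\,g_{t_{i+1}}(i)\}+c\,.
\]
By induction $\beta_i\ge g(i)\ge0$, and $\beta_i$ is known at time $t_i$. Call the $i$-th entry an \emph{$e$-drop} if $g_t(i)\le\beta_i-2^e$ for some $t\le t_{i+1}$. The $e$-drops can be enumerated from $z,p,e$. If $S(z,p,e)$ is their number, then $0\le\beta_{N+1}\le\beta_1+cN-2^eS(z,p,e)$, so
\begin{equation}\label{eq:S}
 S(z,p,e)\le c\,2^{-e}\big(p+1+N(z,p)\big)\,.
\end{equation}

\medskip\noindent\textbf{The last prediction is accurate.}
We claim that each $e$-drop $v$ satisfies
\[
 X(v|z)\le p-e+O(\log e)\,.
\]
For (a), \eqref{eq:N} and \eqref{eq:S} give $S\le2^{p-e+c'}$ for a constant $c'$. Describe $v$ by a self-delimiting code for $e$, followed by its index among the drops in exactly $p-e+c'$ bits. The length of this description reveals $p$. For (b), \eqref{eq:N} gives $\sum_p2^{-p}N(z,p)\le2\sum_v2^{-K(v|z)}\le2$. Hence $\sum_p2^{e-p}S(z,p,e)\le O(1)$, and the claim follows from the coding theorem with condition $(z,e)$.

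Since $X(u|z)\ge p-O(1)$, the entry $u$ is not an $e$-drop for a large constant $e$. Thus $g(N)=\beta_N+O(1)$.

Finally, $(z,p,N)$ computes $u$. Conversely, for $t\ge t_N$ we have $X_t(u|z)=p+O(1)$, so $(z,u,t)$ computes $(p,N)$ with $O(1)$ extra bits. By Lemma~\ref{lem:late}, up to $O(1)$ terms,
\[
 K(u|z)=\min\{K_{t_N}(u|z),\,\beta_N\}\ \text{ for (a)},\qquad
 C(z,u)=\min\{C_{t_N}(z,u),\,|z|+\beta_N\}\ \text{ for (b)}.
\]
In (b) we used that $C(z,p,N)\ge C(z)-O(1)\ge|z|-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Let $k=K(x)$. Enumerate the strings of prefix complexity at most $k$, and let $r$ be the position of $x$, written in binary without the leading one. Let $j=|r|$. The pairs $(x,k)$ and $(r,k)$ compute each other. We first show that, up to $O(1)$ terms,
\begin{equation}\label{eq:r}
 j=k-K(k),\qquad K(r)=k,\qquad C(r)=K(r|j)=j\,.
\end{equation}

Since $\sum_k2^{-k}\#\{y:K(y)\le k\}\le2$, the coding theorem gives $j\le k-K(k)+O(1)$. Let $\delta=k-K(k)-j$. Shortest programs for $k$ and $\delta$, followed by $r$, form a self-delimiting description of $x$. Thus $k\le k-\delta+K(\delta)+O(1)$, which gives the first equation. The second follows from
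\[
 K(r)\le K(x,k)+O(1)\le k+O(1),\qquad k\le K(r,k)+O(1)\le K(r)+K(k-K(r))+O(1)\,.
\]
By the first equation $K(j)\le K(k)+O(1)$. Hence $K(r|j)\ge K(r)-K(j)-O(1)\ge j-O(1)$, and Levin's criterion gives the third.

\smallskip
Next we present $k$ as a last element. Fix a constant $b$ with $|K(r)-k|\le b$ for all $x$. Let $z$ consist of $a=k\bmod(2b+1)$, written with a fixed number of bits, followed by $r$. On input $z$, enumerate the successive values of the least integer that is congruent to $a$ modulo $2b+1$ and is at least $K_t(r)-b$. The last value is $k$.

By~\eqref{eq:r} and symmetry of information, $C(z)\ge|z|-O(1)$ and
\[
 K(x,k|j)=K(r,k|j)+O(1)=j+K(k|z)+O(1)\,.
\]
Thus from $x$, $k$ and $K(x,k|j)+O(1)$ we obtain a suitable $p$ for Lemma~\ref{lem:last}(b). The lemma gives $C(z,k)$, and hence $C(x,k)$, within error $O(1)$. Search for a $T$ with $K_T(x)=k$. By Lemma~\ref{lem:late},
\[
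 C(x)=\min\{C_T(x),\,C(x,k)\}+O(1)\,.
\]
The two queries are $K(x)$ and $K(x,k|j)$. By~\eqref{eq:r}, the second differs by $O(1)$ from the last argument of $F$ in the statement.
\end{proof}

\section{One query is not enough}\label{sec:one}

\begin{theorem}\label{th:one}
$\displaystyle\max_{|x|\le n}K(C(x)|x,K(x))=\loggg n+O(1)$.
\end{theorem}

By symmetry of information, the right-hand side of~\eqref{eq:question} equals $K(x)+K(C(x)|x,K(x))+O(1)$. So the theorem also gives the largest gap in that inequality.

For the lower bound we must decrease $C(x)$ many times while $K(x)$ stays the same. We combine ideas from the two games in~\cite{BauwensShen}: descending through levels, from the game for G\'acs' theorem (which follows Kalinina), and doubling weights, from the game for Miller's theorem.

\begin{proof}
In the previous proof, $C(x)+O(1)$ is computed from $x$, $k$ and $K(k|z)$. Since $z$ determines $j$, we have $K(k|z)\le K(k-j)+O(1)\le O(\logg|x|)$. Given $x$, this number can be written with $\loggg|x|+O(1)$ bits. This proves the upper bound.

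\medskip\noindent\textbf{Construction.}
Let $d\ge3$ be a constant to be fixed later. For each $s\ge1$ let
\[
 L=2^{s+1}(2d+1)^2,\qquad M=2^L,\qquad m=2^{3M}.
\]
It suffices to find an $x$ of length $3m$ with $K(C(x)|x,K(x))\ge s$, because $\loggg(3m)=s+O(1)$.

For each $s$ we run phases $\varphi=0,1,\dots$. In phase $\varphi$ let $j=m+\varphi(L+1)$. The phase treats batches $i=1,2,\dots$, each consisting of $2^j$ unused strings of length $3m$. Every string $x$ of batch $i$ gets the weight $2^{-k}$, where $k=j+M+L-i$. We associate with $x$ the enumerable set
\[
 \Lambda(x)=\{c:\ K(c|x,k')<s\text{ for some $k'$ with }|k'-k|\le d\}\,,
\]
which has fewer than $(2d+1)2^s$ elements. Set $a=j+L$, \emph{declare} all strings of the batch at level $a$, and wait for one of the following enumerable events.
\begin{enumerate}
\item At least a quarter of the batch has $K(x)<k-d$. Then start the next phase.
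\item At least a quarter of the batch has $C(x)<a-d$. Then start the next batch.
\item For at least half of the batch, $\Lambda(x)$ meets $[a-d,a+d]$. Then decrease $a$ by $2d+1$, declare the batch at the new level, and wait again.
\end{enumerate}

\medskip\noindent\textbf{Counting levels and weights.}
Event 3 happens fewer than $2(2d+1)2^s$ times for a batch, so $a\ge j$ always. Consider the batches of a phase that are declared at a given level $a$. All but the last were left by event 2, and each of these contains $2^{j-2}$ strings with $C(x)<a-d$. So there are at most $1+2^{a-d-j+2}$ such batches. It follows that the phase declares at most $2^{a+1}$ strings at level $a$. Taking $a=j+L$, it also follows that the phase has at most $M$ batches.

Batch $i$ has total weight $2^{i-M-L}$. Hence the weight of a phase is less than twice that of its last batch, and it lies between $2^{1-M-L}$ and $2^{1-L}$. If a phase ends, then by event 1 the sum of $2^{-K(x)}$ over its last batch exceeds the weight of the phase. Thus all finished phases, for all $s$ together, have weight at most $1$. The unfinished phases add at most $\sum_s2^{1-L}\le1$.

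In particular $\varphi<2^{M+L}$. So all levels lie in $[m,2m)$, we never run out of strings, and different phases use different levels, also for different $s$.

The construction is computable from $d$. Therefore a string of weight $2^{-k}$ that is declared at level $a$ has $K(x)\le k+O(\log d)$ and $C(x)\le a+O(\log d)$. Fix $d$ so that both error terms are at most $d$.

\medskip
For each $s$ the construction eventually waits forever. Then some $x$ in the last batch has none of the three properties in the events. It satisfies $|K(x)-k|\le d$ and $|C(x)-a|\le d$, and so $C(x)\notin\Lambda(x)$. Hence $K(C(x)|x,K(x))\ge s$.
\end{proof}

\begin{corollary}\label{cor:one}
Suppose an algorithm makes one query to $K$, or a bounded number of queries to $K$ with empty condition. Then for infinitely many $x$ its output differs from $C(x)$ by $\Omega(\logg C(x))$.
\end{corollary}

\begin{proof}
Call $y$ \emph{simple} if $K(y|x,K(x))\le O(1)$. If $y$ is simple, then so is $K(y)$, because symmetry of information gives $K(x,y,K(y))=K(x,y)=K(x)$ up to $O(1)$ terms. Hence an algorithm of the second kind has simple output.

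Consider an algorithm with one query $(y,z)$. There is a computable injection $\iota$ such that on the inputs $\iota(x)$ the condition $z$ is either constant or different for all $x$. In the first case the answer is $K(y)+O(1)$. In the second case $z$ computes $y$, and the answer is $O(1)$. So the output on $\iota(x)$ is simple. Note that $C(\iota(x))=C(x)+O(1)$.

If a simple number is within $2^{-i}\logg|x|$ of $C(x)$, where $2\le i\le\loggg|x|$, then $K(C(x)|x,K(x))\le\loggg|x|-i+O(\log i)$. For a large constant $i$ this fails for all sufficiently long strings constructed above.
\end{proof}

\section{Computing prefix complexity from plain complexity}\label{sec:upper}

In this section all queries are made to $C$.

\begin{theorem}\label{th:upper}
For each $s$, a bounded number of queries suffices to compute $K(x)$ within error $O(\log(\alpha_s(|x|)+2))$. With $O(\alpha(|x|))$ queries, $K(x)$ can be computed exactly.
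\end{theorem}

The proof uses two lemmas, in which $x$ serves only as a source of random bits. The first says that an estimate can be corrected with $O(1)$ queries if its error is polynomial in its own complexity. To do this, we find a condition relative to which we control the complexity of some number, and we store the correction in that complexity.

\begin{lemma}\label{lem:correct}
Fix a positive integer $c$, an upper semicomputable $f$ and a computable $T$ with $0\le f\le T$. Given $z$, $x$ and an integer $e\in[0,T(z)]$ such that
\[
 |f(z)-e|\le(C(e|z)+2)^c\qquad\text{and}\qquad C(x|z)\ge T(z)\,,
\]
we can find $f(z)$ with $O(1)$ queries.
\end{lemma}

\begin{proof}
Write $T=T(z)$ and assume $f_t(z)\le T$ for all $t$. Query $p=C(e|z)$; note that $p\le\log(T+1)+O(1)$. By Lemma~\ref{lem:exact} we may assume that $p$, and hence $T$, is large. Let $d$ be a constant to be fixed later, let $\ell=\lfloor p/2\rfloor$ and $b=\lfloor\ell/(3d)\rfloor$.

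Suppose we know that $f(z)\in[v,v+bw)$, where $w$ and $|v-e|$ are at most polynomial in $p$. We show how two queries give the $i^*<b$ for which $f(z)\in[v+i^*w,v+(i^*+1)w)$. This suffices: starting from $v=e-(p+2)^c$ and $w=b^{2c}$, we find $f(z)$ in $2c+1$ rounds.

Let $v_0=v\bmod bw$ and $\pi=(d,\ell,w,v_0)$, so that $K(\pi)\le O(\log p)$. Define $g_t$ and $i_t$ by
\[
 \lfloor(f_t(z)-v_0)/w\rfloor=g_tb+i_t,\qquad 0\le i_t<b\,.
\]
The pairs $(g_t,i_t)$ are lexicographically nonincreasing, and $-1\le g_t\le T$. Their limit is $(g^*,i^*)$, where $g^*=\lfloor v/(bw)\rfloor$ is known.

\medskip\noindent\textbf{A process that is computable from $z$ and $\pi$.}
Let $\tau=\lceil\log(T+2)\rceil$ and $\lambda=2^\ell(\tau+\ell)$. A \emph{slot} is a triple $\zeta=(z,\pi,\sigma)$ with $\sigma\in\{0,1\}^\lambda$. We maintain a \emph{pool}, which initially contains all slots. Each pool is divided into $2^\tau$ equal parts, and different parts are reserved for different $g\in[-1,T]$. When $g_t$ first takes a value $g$, let $Z_g$ be the part of the current pool reserved for $g$. At each time $t$, unless $g=g_t$ has already failed, do the following.
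\begin{itemize}
\item For each slot in $Z_g$, \emph{declare} $g$ at level $3di_t$.
\item If at least $2^{-\ell}|Z_g|$ slots $\zeta\in Z_g$ have $C_t(g|\zeta)<3di_t-d$, then $g$ \emph{fails}, and exactly $2^{-\ell}|Z_g|$ of these slots form the new pool.
\end{itemize}
Each failure divides the size of the pool by $2^{\tau+\ell}$. After $2^\ell$ failures one slot $\zeta$ would remain, and $2^\ell$ different numbers $g$ would have $C(g|\zeta)<\ell$. Hence there are fewer than $2^\ell$ failures, and the process is well defined.

Fix a slot $\zeta$ and a level $a$, and suppose $g$ is declared at level $a$ for $\zeta$. The slot can be used for a later value only if $g$ fails and $\zeta$ enters the new pool. In that case $C(g|\zeta)<a$. So at most $2^a$ values are declared at level $a$ for $\zeta$. They can be enumerated from $\zeta$ and $a$, and thus they have $C(g|\zeta)\le a+O(1)$. This constant does not depend on $d$, because $d$ is part of $\zeta$. Fix $d$ larger than it.

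\medskip\noindent\textbf{Reading $i^*$.}
The value $g^*$ does not fail. Otherwise we could describe it by $\pi$ and its index among the failures, and then $p=C(e|z)\le\ell+O(\log p)$, which is false for large $p$. Therefore all $\zeta\in Z_{g^*}$ satisfy $C(g^*|\zeta)\le3di^*+d$, and fewer than a fraction $2^{-\ell}$ of them satisfy $C(g^*|\zeta)<3di^*-d$. These exceptional slots can be enumerated from $z$, $e$ and $O(\log p)$ further bits.

We have $\lambda\le O(\sqrt T\log T)$ and $C(x|z,e)\ge T-O(\log T)\ge\lambda$. Compute $Z_{g^*}$, and use Lemma~\ref{lem:random} to obtain a string $R$ of length $\log|Z_{g^*}|$ with $K(R|z,e)\ge|R|-O(1)$. Let $\zeta$ be the slot with index $R$ in $Z_{g^*}$. It is not exceptional, for otherwise $K(R|z,e)\le|R|-\ell+O(\log p)$. So the query $C(g^*|\zeta)$ has an answer within $d$ of $3di^*$, and this determines~$i^*$.
\end{proof}

The second lemma computes the prefix complexity of a short object. A plain program can use the information in its own length. We make this information useless by adding a padding of random length.

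\begin{lemma}\label{lem:short}
Let $z$ be a tuple whose last component is a power of two $H$. Given $u$, $z$ and $x$ with $K(u|z)\le H$ and $C(x|u,z)\ge3H$, we can find $K(u|z)$ with $O(1)$ queries.
\end{lemma}

\begin{proof}
All complexities in this proof have $z$ as a further condition. Let $k=K(u)$. Apply Lemma~\ref{lem:random} to get $3H$ bits that are random given $u$. Let the first $\log H$ bits specify a number $h\in[H,2H)$, and let $r$ be the next $h$ bits. Since $r$ determines $h$, we have $K(r|u)\ge\log H+h-O(1)$.

Query $c=C(u,r)$. Concatenation gives $c\le k+h+O(1)$. In particular $K(c)\le\log H+O(1)$. Omitting $O(1)$ terms,
\[
 \log H+c\ \ge\ K(u,r)\ =\ k+K(r|u,k)\ \ge\ k+\log H+h-K(k|u)\,.
\]
Let $e$ be the point of $[0,H]$ nearest to $c-h$. Then
\[
 |k-e|\le K(k|u)+O(1)\le K(e|u)+K(k-e)+O(1)\,,
\]
and thus $|k-e|\le O(C(e|u)+1)$. Apply Lemma~\ref{lem:correct} to the function $(u,z)\mapsto\min\{K(u|z),H\}$, with $T=H$.
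\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Query $n=C(x)$. We may assume that $n$ is large. Let $q$ be the first $n$-bit program that halts with output $x$, and let $T$ be its running time. By Lemma~\ref{lem:late},
\[
 K(x)=\min\{K_T(x),K(q)\}+O(1)\,,
\]
so it suffices to approximate $K(q)$. Note that $C(q)$ and $K(q|n)$ are $n+O(1)$.

Let $s$ be constant for the first statement, and $s=\alpha(n)$ for the second. In both cases $w=(s,\alpha_s(n))$ is a computable function of $n$. We compute $K(q|w)+O(1)$ with $O(s)$ queries. This differs from $K(q)$ by $O(\log(s+\alpha_s(n)))$. Since $n\le|x|+O(1)$, the first statement follows, and the second follows by Lemma~\ref{lem:exact}.

\medskip\noindent\textbf{Computing $m=K(n|w)$.}
Let $u_0=n$, let $u_j=\alpha_j(n)$ for $1\le j\le s$, and let $v_j=(j,u_j)$. Each $v_{j+1}$ is computable from $v_j$. This is clear for $j=0$, and for $j\ge1$ we have $A_{j+1}(i+1)\le n$ iff $A_{j+1}(i)\le u_j$. Writing $k_j=K(v_j|w)$, we have $k_s\le O(1)$ and
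\[
 k_j=k_{j+1}+K(u_j|v_{j+1},k_{j+1},w)+O(1)\,.
\]
Let $G=A_{j+1}(u_{j+1})\le n$. Then $u_j<2G$. Again this is clear for $j=0$, and for $j\ge1$ it follows from $A_j(G)=A_{j+1}(u_{j+1}+1)>n$. Hence from $v_{j+1}$ we can compute a power of two $H\le O(\log n)$ such that $K(u_j|z)\le H$ for $z=(v_{j+1},k_{j+1},w,H)$. Moreover, $C(q|u_j,z)\ge n-O(\log n)\ge3H$.

Thus Lemmas~\ref{lem:short} and~\ref{lem:exact} give $k_j$ exactly from $k_{j+1}$ with $O(1)$ queries. After $s$ steps we know $k_0=m+O(1)$, and Lemma~\ref{lem:exact} gives $m$.

\medskip\noindent\textbf{Balanced pairs.}
The string $q$ is random given $n$, but it need not be random given $n$ and~$m$. To handle this we use a two-dimensional fixed point, as in~\cite[Proposition~2]{Additivity}. Let
\[
 \Phi(a,b)=\big(K(n,a,b|w),\ K(a,b|n)\big)\qquad\text{for }a,b\in\mathbb N.
\]
In the maximum norm, $\Phi$ maps points at distance $\delta$ to points at distance $O(\log(\delta+2))$. Apply this to a point that is closest to its image, and to that image. It follows that the minimal distance is at most a constant $c_0$. Call a pair \emph{balanced} if it is within $c_0$ of its image.

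For a balanced pair, symmetry of information gives, up to $O(1)$ terms,
\[
 K(q,a,b|w)=a+K(q|n,a,b),\qquad b+K(q|n,a,b)=K(q,a,b|n)=n+K(a,b|q)\,.
\]
Therefore
\begin{equation}\label{eq:balanced}
 K(q,a,b|w)=n+a-b+K(a,b|q)+O(1)\,.
\end{equation}
Query $p=C(m|n)$. For a balanced pair let $\delta=|a-m|+b$. We have $a=m+K(a,b|n,m)+O(1)$, so $|a-m|\le O(\log(\delta+2))$. Also $b\le K(m|n)+O(\log(\delta+2))$. Hence $\delta\le O(p+1)$. So we can compute a $W\le O(p+1)$ such that all balanced pairs lie in the box $[m-W,m+W]\times[0,W]$.

\medskip\noindent\textbf{A balanced pair that is a last element.}
Call a pair \emph{balanced at time $t$} if the definition holds with $K_t$ in place of $K$. For each pair these times form an interval. Fix a computable listing of all pairs. At time $t$, if no pair has been selected or the most recently selected pair is no longer balanced, \emph{select} the first among the first $t$ pairs that is balanced at time $t$, if there is one.

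This process is computable from $n$ and never selects a pair twice. Some pair is balanced at all large times, so eventually only pairs up to that one in the listing can be selected. Hence there is a last selected pair $(a,b)$, and it is balanced.

To find it, let $B=(2W+1)(W+1)+1$ and define
\[
 f(n,W)=B\cdot K(n|w)+\#\{\text{never selected pairs in the box around }K(n|w)\}\,.
\]
This function is upper semicomputable, because $B$ exceeds the size of the box. We truncate it at $T(n,W)=\lfloor n/2\rfloor$; for large $n$ this does not affect our value. For $e=Bm$ we have
\[
 |f(n,W)-e|<B\le O(p^2+1)\qquad\text{and}\qquad C(e|n,W)\ge p-O(\log(p+2))\,.
\]
So Lemma~\ref{lem:correct}, with source $q$, gives $f(n,W)$. We now know how many pairs of the box are ever selected. By running the process we find $(a,b)$ and the time $T'$ of its selection.

\medskip
Query $C(a,b|q)$. Lemma~\ref{lem:last}(a) with $z=q$ gives $K(a,b|q)+O(1)$, and then~\eqref{eq:balanced} gives $K(q,a,b|w)+O(1)$. The pair $(a,b)$ is computable from $q$ and any $t\ge T'$. By Lemma~\ref{lem:late},
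\[
 K(q|w)=\min\{K_{T'}(q|w),\,K(q,a,b|w)\}+O(1)\,.\qedhere
\]
\end{proof}

\section{The inverse Ackermann hierarchy is optimal}\label{sec:lower}

\begin{theorem}\label{th:lower}
Let $E$ be computable and nondecreasing. Suppose an algorithm with a bounded number of queries to $C$ computes $K(x)$ within error $E(|x|)$ for all $x$. Then $E(n)\ge\alpha_s(n)-O(1)$ for some $s$. In particular, $E$ is unbounded.
\end{theorem}

The idea is to construct many distributions $P_1,P_2,\dots$ with disjoint supports, such that for a typical $x$ all answers are predictable. Then the output is predictable as well. But for a typical $x$ from $P_i$, the value $K(x)$ is close to $K(i)-\log P_i(x)$, and $K(i)$ is not predictable by G\'acs' theorem.

To control the size of the construction, we adapt the large sets of Ketonen and Solovay~\cite{KetonenSolovay}. Inputs are treated as integers $x\ge2$, with $|x|\le x$. A \emph{block} is a probability distribution $P$ on inputs with rational values and finite support. We write $\min P$ and $\max P$ for the extreme points of the support. A \emph{mixture} is a rational convex combination of blocks. A \emph{chain} is a finite sequence of blocks with $\max P_i<\min P_{i+1}$; its \emph{minimum} is $\min P_1$.

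Every nonempty chain is \emph{$0$-large}. A chain is \emph{$(k+1)$-large} if it has a subchain that consists of a block $P$ followed by $\max P$ successive $k$-large chains. We need two simple facts.
\begin{itemize}
\item Let the minimum of a chain be at least $n$. If the chain is $1$-large, it has more than $n$ blocks and reaches $2n$. Hence a $2$-large one has at least $2^n$ blocks and reaches $n2^n$, and a $3$-large one has at least $2^{2^n}$ blocks.
\item Let $F_0(n)=n$, and let $F_{k+1}(n)$ be obtained from $n$ by applying the map $t\mapsto F_k(t+1)$ exactly $n$ times. Each $F_k$ is primitive recursive, and the point masses at $n,\dots,F_k(n)$ form a $k$-large chain.
\end{itemize}
The following lemmas are proved in the appendix. Their conclusions are decidable, so the objects in them can be found by search.

\begin{lemma}\label{lem:group}
Every $(l+2k)$-large chain contains successive $l$-large subchains, called groups, such that any choice of one mixture from each group gives a $k$-large chain.
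\end{lemma}

\begin{lemma}\label{lem:mix}
From $k$ and a rational $\eps\in(0,1)$ we can compute a $k'$ with the following property. Consider a $k'$-large chain with minimum at least $\max\{30,2/\eps\}$, and a map $\psi$ from its inputs to pairs of strings. Then there are a $k$-large chain $P_1,P_2,\dots$ of mixtures of its blocks and a finite set $V$ of pairs, such that the images $Q_j$ of $P_j$ under $\psi$ satisfy:
\begin{itemize}
\item[(i)] $\sum_{v\in V}|Q_j(v)-Q_1(v)|\le\eps$ for all $j$;
\item[(ii)] $Q_j(W)\le\eps$ for all $j>1$ and all $W$ disjoint from $V$ with $|W|\le(\max P_{j-1})^2$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Suppose there is no such $s$. Then for each primitive recursive $F$,
\begin{equation}\label{eq:slow}
 E(F(n))\le n\quad\text{for infinitely many }n.
\end{equation}
Indeed, $F$ is eventually dominated by some $A_s$, and if~\eqref{eq:slow} failed we would have $E(n)\ge E(A_s(\alpha_s(n)))>\alpha_s(n)$ for all large $n$.

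Let $r\ge1$ bound the number of queries; we may assume that the bound also holds for incorrect answers. Let $D$ be a large integer, $J=(2D+2)^r$ and $\eps=1/(24J)$. The construction below is computable from $D$, and hidden constants do not depend on $D$.

\medskip\noindent\textbf{Serving nodes.}
A \emph{node} of an input $x$ is a sequence of at most $r$ possible answers. It \emph{converges} if the algorithm, on input $x$ and with these answers, produces a next query or an output. During the construction we \emph{serve} some convergent nodes. To serve an output node means to record the output. To serve a query node means to assign to it an integer, its \emph{level}.

The empty node is \emph{admissible}. If an admissible query node is served with level $a$, then its extensions by an answer in $[a-D,a+D]$ become admissible. So each input has at most $J$ admissible nodes. A node is \emph{pending} if it is admissible, convergent and not served. Only pending nodes will be served.

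An input is \emph{spoiled} if for some served query the true answer differs from the level by more than $D$. If $x$ is not spoiled and has no pending node, then all nodes of the true computation are served. Thus the true output is among the at most $J$ recorded outputs of $x$.

\medskip\noindent\textbf{The stages.}
We perform $2J+1$ stages. After $i$ stages we have a chain such that in each block
\begin{quote}
the expected number of served nodes is at least $i/2$, and\\
the probability of being spoiled is at most $3\eps i$.
\end{quote}
For $i=2J+1$ the first property is a contradiction.

Each stage applies Lemma~\ref{lem:group} with $l=3$ and then Lemma~\ref{lem:mix}. Working backwards, compute a $k$ such that a $k$-large chain suffices for all stages. By~\eqref{eq:slow} we can compute an $n_0\ge48J$ with $E(F_k(n_0))\le n_0$. We start with the point masses at $n_0,\dots,F_k(n_0)$, and with no served nodes. On all these inputs the algorithm has error at most $n_0$.

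\medskip\noindent\textbf{First half of a stage: finding pending nodes.}
Take $3$-large groups in the current chain by Lemma~\ref{lem:group}. Call a block \emph{active} if the inputs with a pending node have probability at least $1/2$. We claim that each group contains an active block.

Suppose that a group $P_1,P_2,\dots$ with minimum $n$ does not. The group and the recorded outputs are computable from $D$, the number of the stage and $n$, that is, from $O(\log n)$ bits. For $x$ in the support of $P_i$, the coding theorem gives $K(x)\le K(i)-\log P_i(x)+O(\log n)$. The supports are disjoint, so it also gives
\[
 \sum_{x:\,P_i(x)>0}2^{-K(x)}\le2^{-K(i)+O(\log n)}.
\]
By Markov's inequality, $K(x)=K(i)-\log P_i(x)+O(\log n)$ with $P_i$-probability at least $7/8$.

Spoiled inputs have probability at most $6J\eps=1/4$. So with probability at least $1/4$ an input is unspoiled and has no pending node. Hence, for large $D$, the integer $v=K(i)$ has the following property: with $P_i$-probability at least $1/8$, the number $v-\lfloor\log P_i(x)\rfloor$ is within $2n$ of a recorded output of $x$. At most $8J(4n+1)$ integers have this property, and they can be listed from $i$ and $O(\log n)$ bits. Thus $K(K(i)|i)\le O(\log n)$ for all $i\le2^{2^n}$. For large $D$ this contradicts G\'acs' theorem, and the claim is proved.

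Pending nodes can be enumerated. So in each group we can find an active block, together with one pending node for each input in a set of probability at least $1/2$. We keep only these blocks.

\medskip\noindent\textbf{Second half of a stage: assigning levels.}
Let $\psi(x)$ be the query $(y,z)$ at the chosen node of $x$. If there is no chosen query, let it be a fixed dummy pair. Apply Lemma~\ref{lem:mix} to obtain the new chain $P_1,P_2,\dots$ and the set $V$.

For each $z$, rank the pairs $(y,z)\in V$ by decreasing $Q_1$-probability, starting from rank $1$. For each $z$ and $j$, rank the pairs $(y,z)\notin V$ in the support of $Q_j$ by decreasing $Q_j$-probability, again starting from $1$. Serve all chosen nodes of inputs in the new chain. A query gets the level $\lfloor\log\rho\rfloor$, where $\rho$ is its rank in $V$, or otherwise its rank for the block of the input. In each block, the expected number of served nodes grows by at least $1/2$. It remains to bound the probability that a new level is wrong by more than $D$.

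\smallskip
\emph{Levels are rarely too small.} Let $W_1$ be empty. For $j>1$, let $W_j$ consist of the pairs $(y,z)\notin V$ whose rank for $Q_j$ is at most $\max P_{j-1}$ and whose condition $z$ occurs in the support of an earlier $Q_{j'}$. Then $|W_j|\le(\max P_{j-1})^2$, so $Q_j(W_j)\le\eps$. Disregard these pairs.

All ranks used for earlier blocks outside $V$ are at most $\max P_{j-1}$. Hence, among the remaining pairs outside $V$, the condition and the rank determine $j$, and therefore $y$. So given $z$, we can describe any remaining $y$ by $D$, the number of the stage, one bit for membership in $V$, and the rank. This gives
\[
 C(y|z)\le\lfloor\log\rho\rfloor+O(\log D)\le\lfloor\log\rho\rfloor+D\,.
\]

\emph{Levels are rarely too large.} Consider one ranking, for a fixed $z$, with probabilities $p_1\ge p_2\ge\dots$. Fewer than $2^{a-D}$ pairs of level $a$ have $C(y|z)<a-D$, and each has probability at most $p_{2^a}$. Together these pairs have probability at most
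\[
 2^{-D}\sum_a2^ap_{2^a}\le2^{1-D}\sum_\rho p_\rho\,.
\]
Now sum over $z$. The pairs whose level is too large have $Q_j$-probability at most $2^{1-D}$ outside $V$. By (i), they have $Q_j$-probability at most $2^{1-D}+\eps$ inside $V$.

\smallskip
Thus the probability of being spoiled grows by at most $2\eps+2^{2-D}$. This is at most $3\eps$ for large $D$, because $1/\eps$ is polynomial in $D$. The stage is complete.
\end{proof}

\begin{remark}
By Theorems~\ref{th:upper} and~\ref{th:lower}, the number of queries to $C$ needed to find $K(x)$ is unbounded and at most $O(\alpha(|x|))$. We do not know its precise rate of growth.
\end{remark}

\appendix

\section{Large chains}

Lemma~\ref{lem:group} and the pigeonhole principle below are variants of known facts about large sets, and the arguments are of the kind used in~\cite{KY,LPY}. We include proofs because our definition concerns chains. Note that a $(k+1)$-large chain always contains two successive $k$-large chains.

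\begin{proof}[Proof of Lemma~\ref{lem:group}]
We use induction on $k$. For $k=0$ take one group. An $(l+2k+2)$-large chain contains successive $(l+2k+1)$-large chains $X$ and $Y$. Take $X$ as the first group. The chain $Y$ contains a block $P$ followed by $\max P$ successive $(l+2k)$-large chains, and we apply the induction hypothesis to each of them. Every mixture from $X$ has maximum below $\max P$, so the resulting chain is $(k+1)$-large.
\end{proof}

\begin{lemma}\label{lem:pigeon}
If the blocks of a $(3k+4)$-large chain with minimum $n$ are coloured with at most $2^{2^n}$ colours, then some $k$-large subchain has only one colour.
\end{lemma}

\begin{proof}
The chain contains two successive $(3k+3)$-large chains, and the second has minimum above $2^{2^n}$. So it suffices to treat a $(3k+3)$-large chain whose minimum is at least the number $c$ of colours. We use induction on $k$; the case $k=0$ is trivial.

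Let $h=3k+3$. An $(h+3)$-large chain contains a block followed by $c$ successive $(h+2)$-large chains. In one of these, call it $X$, all colours already occur before $X$. Let $m\ge c$ be the minimum of $X$. Now $X$ contains two successive $(h+1)$-large chains, and the second has minimum at least $m2^m\ge cm$. Hence it contains $cm$ successive $h$-large chains. Each has a $k$-large subchain of one colour, and $m$ of these subchains have the same colour. Together with a block of this colour before $X$, they form a $(k+1)$-large chain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
We measure sets of pairs by the image of a block under $\psi$, and we only consider the finitely many pairs in the range of $\psi$. Let $h=3k+4$. We prove the following claim by induction on $i$.
\begin{quote}
Let a chain be $(2i+1)h$-large with minimum $n\ge2/\eps$. Suppose a set $U$ of size at most $n^4$ has probability at least $1-i\eps/2$ in each block. Then there are an $h$-large chain of mixtures, with minimum $m$, and a set $V$ of size at most $m^4$, that satisfy~(ii).
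\end{quote}
For $i=0$ take the chain itself and $V=U$.

For $i>0$, use Lemma~\ref{lem:group} to take $(2i-1)h$-large groups $G_1,G_2,\dots$ whose mixtures form $h$-large chains. Let $n_j$ be the minimum of $G_j$, and let $\mathcal W_j$ be the family of sets of size at most $n_j^2$ that are disjoint from $U$. If each $G_j$ with $j>1$ has a mixture in which all sets of $\mathcal W_j$ have probability at most $\eps$, we are done with $V=U$.

Otherwise, fix a $j>1$ without such a mixture. The constraints are finitely many rational linear inequalities, so they have no real solution either. By the minimax theorem, there is a random set $W\in\mathcal W_j$ whose expected probability exceeds $\eps$ in every block of $G_j$. Let $W'$ consist of the pairs that belong to $W$ with probability at least $\eps/2$. Then $|W'|\le2n_j^2/\eps\le n_j^3$, and $W'$ has probability at least $\eps/2$ in every block of $G_j$. Since $n<n_j$, we have $|U\cup W'|\le n^4+n_j^3\le n_j^4$. The induction hypothesis applies to $G_j$ and $U\cup W'$, and the claim follows.

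\smallskip
Take $i=\lceil2/\eps\rceil$, $k'=(2i+1)h$ and $U=\emptyset$. In the chain given by the claim, colour a mixture with image $Q$ by the tuple of numbers $\lfloor Q(v)|V|/\eps\rfloor$ for $v\in V$. Since $m\ge\max\{30,2/\eps\}$, there are at most $(m^5)^{m^4}\le2^{2^m}$ colours. By Lemma~\ref{lem:pigeon}, some $k$-large subchain has only one colour. It satisfies (i), and (ii) passes to subchains.
\end{proof}

\end{document}
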